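\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\Gc}{\Gamma_{\rm c}}
\newcommand{\Gsc}{\Gamma_{\rm sc}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{{\rm i}}
\newcommand{\dirac}{\nabla\mkern-12mu/\mkern3mu}

\begin{document}

\title[Phase space isomorphisms in the BRST formalism]{A short proof of the phase space isomorphisms in the BRST formalism on curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

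\begin{abstract}
Wrochna and Zahn defined the BRST phase space of a linear gauge theory on a globally hyperbolic spacetime. They described it by solutions and by Cauchy data, characterized its non-degeneracy, and identified it with the phase space of Hack and Schenkel for Maxwell, Yang-Mills and Rarita-Schwinger fields. We give a short proof of these results. The main simplification is that the inhomogeneous BRST equations can be solved one unknown at a time, the gauge condition being met by a final gauge transformation. This replaces the model-by-model computations with propagators. The same argument covers every theory of Hack-Schenkel type and every gauge fixing whose ghost operator is Green hyperbolic.
\end{abstract}

\maketitle

\section{Introduction \& summary}

\subsection{Introduction}
A linear gauge theory is given by a field equation $Pa=0$ and gauge transformations $a\mapsto a+Kh$, with $PK=0$. There are two common ways to assign to it a phase space. In the \emph{subsidiary condition formalism}, axiomatized by Hack and Schenkel \cite{HS}, one uses the propagator of a hyperbolic operator $D=P+TK^*$. In the \emph{BRST formalism} one adds a multiplier, a ghost and an antighost, and obtains a hyperbolic operator $L$ with a nilpotent symmetry $\gamma$.

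Wrochna and Zahn \cite{WZ} attached a phase space $(\cV,q)$ to an abstract pair $L,\gamma$. Their main result has three parts.
\begin{enumerate}
\item[(A)] $\cV$ is isomorphic to the $\gamma$-homology, in ghost number zero, of the space-compact solutions of $L$, and also to that of their Cauchy data.
\item[(B)] $q$ is non-degenerate if and only if a canonical map defined on the compactly supported BRST cohomology of a Cauchy surface is injective.
\item[(C)] For Maxwell, Yang-Mills and Rarita-Schwinger fields, $L$ is Green hyperbolic and $(\cV,q)$ is isomorphic to the phase space of \cite{HS}.
\end{enumerate}
We prove all three. From \cite{WZ} we take only the setting and the definitions. The tools are two standard facts on Green hyperbolic operators, recalled in Subsect.~\ref{ss:not}, and the long exact homology sequence.

\subsection*{Overview of the proof}
The chief gain is in (C). In \cite[Subsect.~2.7, 4.3]{WZ} it is proved twice, first for $T=K$ and then for the Rarita-Schwinger field. Each proof starts from an explicit $4\times4$ matrix containing products of propagators. One has to verify that this matrix inverts $L$, using identities that intertwine the propagators of different operators, and then evaluate $q$ on it. In the second case the phase spaces are compared for one value of the gauge parameter.

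We solve the equations instead. The divergence of the field equation determines the multiplier. The field equation is then solved with the propagator of $D$, and a gauge transformation takes care of the gauge condition. For a gauge invariant source the multiplier is zero, so the result differs from the solution used in \cite{HS} by a pure gauge term, which gauge invariant test sections do not see. Hyperbolicity of $L$ and equality of the two forms thus come from one computation, which uses no identity between propagators and no property of a particular model.

Part (A) is read off from four terms of a long exact sequence. Part (B) follows by taking the adjoint of the map that gives (A). We need neither an integral formula for the solution of the Cauchy problem, nor the invertibility and the BRST symmetry of the operator that represents $q$ on Cauchy data.

\subsection*{Relation to earlier work}
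Our proof of (A) is the diagram chase of \cite[Subsect.~2.5]{WZ} in homological form, and the last step of our proof of (B) is the one in \cite[Subsect.~2.6]{WZ}. We took the idea of treating the exact sequence of a causal propagator as a sequence of complexes from Khavkine \cite{Kh2}, who applied it to the de Rham and Calabi complexes. A homotopical theory of propagators for complexes, in which auxiliary fields play no distinguished role, is developed by Benini, Musante and Schenkel \cite{BMS}.

The principle that brackets of gauge invariant quantities may be computed from retarded and advanced solutions in any gauge goes back to Peierls and DeWitt \cite{Pe,DW}; see also \cite{HS,Kh1,Sh}. Solvability of $Pa=f$ for conserved sources with retarded or advanced support, which is our middle step, is among the basic assumptions of \cite{Sh}. Our contribution is to use this principle to construct the propagators of $L$ and to obtain (C) in the same step. Explicit propagators in linear covariant gauges are studied in \cite{FT}. We know of no earlier proof of (C) besides that of \cite{WZ}, to which the recent account \cite{Sc} also refers.

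\subsection{Scope}
Our version of (C) holds for all data of \cite{HS}. In particular it provides a BRST operator $L$ when $T\neq K$, for which no general construction is given in \cite{WZ}. We do not revisit the applications in \cite{WZ} to Hadamard states, or the examples of degeneracy found there.

\subsection{Plan of the paper}
Sect.~\ref{s:main} contains the general arguments: Thms.~\ref{thm:sol} and \ref{thm:cauchy} give (A) and (B), and Thm.~\ref{thm:compare} is the general form of (C). In Sect.~\ref{s:ex} we specialize to the three fields.

\section{Phase spaces of linear gauge theories}\label{s:main}

\subsection{Notations --- Green hyperbolic operators}\label{ss:not}
Throughout, $M$ is a globally hyperbolic spacetime. Bundles are complex, of finite rank, and carry a non-degenerate hermitian form, possibly indefinite. Its integral is written $(\cdot|\cdot)$, and $A^*$ is the corresponding formal adjoint. We write $\Diff$ for differential operators and $\Gamma$ for smooth sections. The spaces $\Gc$, $\Gamma_\pm$, $\Gsc$ consist of the sections supported in $X$, $J^\pm(X)$, $J^+(X)\cup J^-(X)$ respectively, for some compact $X$. The supports of a section in $\Gamma_+$ and a section in $\Gamma_-$ have compact intersection, so one may integrate by parts in their pairing.

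\emph{Retarded and advanced propagators} of $A\in\Diff(M;V)$ are linear maps $G_A^\pm:\Gc\to\Gamma$ such that
\[
AG^\pm_Af=f=G_A^\pm Af,\qquad \supp G_A^\pm f\subset J^\pm(\supp f),\qquad f\in\Gc.
\]
We set $G_A=G_A^+-G_A^-$, and call $A$ \emph{Green hyperbolic} if both $A$ and $A^*$ have such propagators. Normally hyperbolic operators and Dirac operators are examples. Every Green hyperbolic $A$ has the following properties \cite[Sect.~3]{Ba}.
\begin{enumerate}
\item[(G1)] $A$ is bijective on $\Gamma_\pm$. Its inverse extends $G_A^\pm$, is denoted by the same symbol, and has the same support property.
\item[(G2)] The sequence $0\to\Gc\xrightarrow{\,A\,}\Gc\xrightarrow{G_A}\Ker A|_{\Gsc}\to0$ is exact.
\end{enumerate}
We also recall the usual reciprocity argument.

\begin{lemma}\label{lem:rec}
Let $A=A^*\in\Diff(M;V)$, and let $G^\pm:\Gc\to\Gamma$ be linear maps with $AG^\pm f=f$ and $\supp G^\pm f\subset J^\pm(\supp f)$. Then $A$ is Green hyperbolic with propagators $G^\pm$, and $G_A^*=-G_A$.
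\end{lemma}

\begin{proof}
For $u,v\in\Gc$ we have $(u|G^\pm v)=(AG^\mp u|G^\pm v)=(G^\mp u|v)$. Replacing $v$ by $Av$ gives $(u|G^\pm Av)=(u|v)$.
\end{proof}

\subsection{The BRST phase space}
The abstract BRST data of \cite{WZ} are as follows.

\begin{hypothesis}\label{h:brst}
The bundle $V=V_{[-1]}\oplus V_{[0]}\oplus V_{[1]}$ is an orthogonal sum, graded by the \emph{ghost number}, and $\gamma,L\in\Diff(M;V)$ satisfy:
\begin{enumerate}
\item $\gamma$ lowers the ghost number by one, $\gamma^2=0$, and $H_{-1,\rm c}(\gamma)=\{0\}$;
\item $L=L^*$ is Green hyperbolic, reverses the sign of the ghost number, and $\gamma^*L=L\gamma$.
\end{enumerate}
\end{hypothesis}

Here $H_{i,\rm c}(\gamma)$ is the homology of $(\Gc,\gamma)$ in ghost number $i$. Likewise $H^i_{\rm c}(\gamma^*)$ and $H^i(\gamma^*)$ denote the cohomology of $(\Gc,\gamma^*)$ and $(\Gamma,\gamma^*)$. The \emph{BRST phase space} is
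\[
\cV=\frac{\Ker\gamma^*|_{\Gc}}{\Ran\gamma^*|_{\Gc}+(\Ran L|_{\Gc}\cap\Ker\gamma^*|_{\Gc})}\bigg|_{[0]},
\qquad q([u],[v])=\ii(u|G_Lv),
\]
where $|_{[0]}$ restricts numerator and denominator to ghost number zero. Since $\gamma^*Lk=L\gamma k$ and $L$ is injective on $\Gc$, we can rewrite this as
\begin{equation}\label{eq:V}
\cV=\frac{\Ker\gamma^*|_{\Gc}}{\Ran\gamma^*|_{\Gc}+L\Ker\gamma|_{\Gc}}\bigg|_{[0]}.
\end{equation}
The space of solutions $\cS=\Ker L|_{\Gsc}$ is graded and is preserved by $\gamma$.

\begin{theorem}\label{thm:sol}
Under Hypothesis \ref{h:brst}, $q$ is a well defined hermitian form, and $G_L$ induces a bijection
\[
[G_L]:\ \cV\longrightarrow H_0(\cS,\gamma)=\frac{\Ker L|_{\Gsc}\cap\Ker\gamma|_{\Gsc}}{\Ran G_L\gamma^*|_{\Gc}}\bigg|_{[0]}.
\]
\end{theorem}

\begin{proof}
Inverting $L$ on $\Gamma_\pm$, we see that $G_L$ reverses the ghost number and that $\gamma G_L=G_L\gamma^*$. In particular $\gamma\cS=\Ran G_L\gamma^*|_{\Gc}$ by (G2). If $\gamma^*u=0$, then $(u|G_L(\gamma^*w+Lk))=(u|\gamma G_Lw)=0$. As $G_L^*=-G_L$, the form $q$ is well defined and hermitian.

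By (G2) we have a short exact sequence of complexes
\[
0\longrightarrow(\Gc,\gamma)\xrightarrow{\ L\ }(\Gc,\gamma^*)\xrightarrow{\ G_L\ }(\cS,\gamma)\longrightarrow0,
\]
the middle one being graded by minus the ghost number. Its long exact sequence \cite[Thm.~1.3.1]{We} contains
\[
H_{0,\rm c}(\gamma)\xrightarrow{\ [L]\ }H^0_{\rm c}(\gamma^*)\xrightarrow{\ [G_L]\ }H_0(\cS,\gamma)\longrightarrow H_{-1,\rm c}(\gamma)=\{0\}.
\]
By \eqref{eq:V}, the cokernel of the first arrow is $\cV$.
\end{proof}

\subsection{Cauchy data and non-degeneracy}
The statements on a Cauchy surface $\Sigma$ refer to a Cauchy data description of the hyperbolic operator $L$. We list the objects through which \cite[Subsect.~2.3.1, 2.5.2]{WZ} formulates them. They do not involve $\gamma$, and are used in no other part of this section.

\begin{hypothesis}\label{h:cauchy}
$V_\rho$ is an orthogonally graded bundle over $\Sigma$, and:
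\begin{enumerate}
\item $\rho:\Gsc(M;V)\to\Gc(\Sigma;V_\rho)$ is a differential operator followed by restriction to $\Sigma$, preserves the ghost number, and is bijective on $\cS$;
\item $G_{L\Sigma}$ is an operator on $\Gc(\Sigma;V_\rho)$ with $G_L=-G_L\rho^*G_{L\Sigma}\,\rho G_L$, where $-G_L\rho^*:\Gc(\Sigma;V_\rho)\to\Gsc(M;V)$ is the formal adjoint of $\rho G_L$.
\end{enumerate}
\end{hypothesis}

Put $\gamma_\Sigma=\rho\gamma(\rho|_\cS)^{-1}$. The \emph{phase space of Cauchy data} is
\[
\cV_\Sigma=H_{0,\rm c}(\gamma_\Sigma),\qquad q_\Sigma([\psi],[\psi'])=\ii(\psi|G_{L\Sigma}\psi').
\]
When discussing non-degeneracy we take $\gamma_\Sigma$ to be a differential operator, as in \cite[Subsect.~2.6]{WZ}, so that $\gamma_\Sigma^*$ acts on both $\Gc$ and $\Gamma$. Inclusion and pairing then define maps
\[
H^0_{\rm c}(\gamma_\Sigma^*)\xrightarrow{\ \imath\ }H^0(\gamma_\Sigma^*)\xrightarrow{\ \jmath\ }\cV_\Sigma^{\,*},
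\qquad \imath[\varphi]=[\varphi],\quad (\jmath[\varphi])[\psi]=(\psi|\varphi),
\]
where $\cV_\Sigma^{\,*}$ is the anti-dual of $\cV_\Sigma$.

\begin{theorem}\label{thm:cauchy}
Assume Hypotheses \ref{h:brst} and \ref{h:cauchy}.
\begin{enumerate}
\item $\rho G_L$ induces an isomorphism $(\cV,q)\to(\cV_\Sigma,q_\Sigma)$.
\item The null space of $q_\Sigma$ is isomorphic to $\Ker(\jmath\circ\imath)$. Thus $q_\Sigma$ is non-degenerate exactly when $\jmath\circ\imath$ is injective. In particular, injectivity of $\imath$ is necessary for non-degeneracy, and it is sufficient if $\jmath$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $E=\rho G_L:\Gc(M;V)\to\Gc(\Sigma;V_\rho)$ is onto, reverses the ghost number, and satisfies
\begin{equation}\label{eq:E}
EL=0,\qquad E\gamma^*=\gamma_\Sigma E,\qquad G_L=E^*G_{L\Sigma}E.
\end{equation}

(1): By the definition of $\gamma_\Sigma$, $\rho|_\cS$ is an isomorphism of complexes. Hence $[E]:\cV\to\cV_\Sigma$ is bijective by Thm.~\ref{thm:sol}. Since boundaries have the form $E\gamma^*w$, every $\gamma_\Sigma$-cycle of ghost number zero equals $Eu$ for a representative $u$ of a class in $\cV$. The identity $(Eu|G_{L\Sigma}Ev)=(u|G_Lv)$ now shows that $q_\Sigma$ is well defined and corresponds to $q$.

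(2): The adjoints of the first two identities in \eqref{eq:E} say that $E^*$ is a map of complexes $(\Gc(\Sigma;V_\rho),\gamma_\Sigma^*)\to(\cS,\gamma)$. It reverses the ghost number, it is injective because $E$ is onto, and it is onto $\cS=\Ran G_L|_{\Gc}$ by the third identity. By Thm.~\ref{thm:sol}, the equation $G_Lv=E^*\varphi$ therefore defines a bijection $[v]\mapsto[\varphi]$ from $\cV$ to $H^0_{\rm c}(\gamma_\Sigma^*)$. For $[u]\in\cV$,
\[
q([u],[v])=\ii(u|E^*\varphi)=\ii(Eu|\varphi)=\ii\,(\jmath\,\imath[\varphi])[Eu].
\]
By (1), $[Eu]$ runs through $\cV_\Sigma$. So the bijection takes the null space of $q$, which (1) identifies with that of $q_\Sigma$, onto $\Ker(\jmath\circ\imath)$.
\end{proof}

\subsection{Comparison with the subsidiary condition formalism}
We use the axioms of \cite{HS} in the form given to them in \cite{WZ}.

\begin{hypothesis}\label{h:hs}
$V_0,V_1$ are bundles over $M$, and $P\in\Diff(M;V_1)$, $K,T\in\Diff(M;V_0,V_1)$ satisfy:
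\begin{enumerate}
\item $P=P^*$ and $PK=0$;
\item $D=P+TK^*$, $Q=K^*T$ and $R=K^*K$ are Green hyperbolic.
\end{enumerate}
\end{hypothesis}

Note that $K^*P=0$, and hence $K^*D=QK^*$. The phase space of \cite{HS} is
\[
\cV_P=\frac{\Ker K^*|_{\Gc}}{\Ran P|_{\Gc}},\qquad q_P([u],[v])=\ii(u|G_Dv).
\]

By a \emph{gauge fixing} we mean a pair $B\in\Diff(M;V_0,V_1)$, $C=C^*\in\Diff(M;V_0)$ such that the \emph{ghost operator} $N=B^*K$ is Green hyperbolic. Gauge fixings always exist: one can take $B=K$ or $B=T$, with any $C=C^*$. On $V=V_1\oplus V_0\oplus V_0\oplus V_0$, with ghost numbers $0,0,1,-1$, we set
\begin{equation}\label{eq:L}
L=\begin{pmatrix}P&B&0&0\\ B^*&C&0&0\\ 0&0&0&N^*\\ 0&0&N&0\end{pmatrix},
\qquad
\begin{aligned}
\gamma(a,b,c,\bar c)&=(Kc,0,0,b),\\
\gamma^*(a,b,c,\bar c)&=(0,\bar c,K^*a,0).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:compare}
Assume Hypothesis \ref{h:hs}. For every gauge fixing, the pair $L,\gamma$ satisfies Hypothesis \ref{h:brst}, and $v\mapsto(v,0,0,0)$ induces an isomorphism $(\cV_P,q_P)\to(\cV,q)$.
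\end{theorem}

\begin{proof}
Clearly $L=L^*$, $\gamma^2=0$, and both operators act on ghost numbers as required. Both $L\gamma$ and $\gamma^*L$ send $(a,b,c,\bar c)$ to $(0,Nc,N^*b,0)$. Also $H_{-1,\rm c}(\gamma)=\{0\}$, because $(0,0,0,\bar c)=\gamma(0,\bar c,0,0)$.

\emph{Hyperbolicity.} Given $f=(f_a,f_b,f_c,f_{\bar c})\in\Gc$ and a sign, we solve $L(a,b,c,\bar c)=f$ in $\Gamma_\pm$. The last two rows are solved by $c=G_N^\pm f_{\bar c}$ and $\bar c=G^\pm_{N^*}f_c$. The first two read
\begin{equation}\label{eq:sys}
Pa+Bb=f_a,\qquad B^*a+Cb=f_b.
\end{equation}
Using (G1), define in turn
\begin{equation}\label{eq:solve}
\begin{aligned}
b&=G^\pm_{N^*}K^*f_a,\\
a_0&=G_D^\pm(f_a-Bb),\\
a&=a_0+KG_N^\pm(f_b-Cb-B^*a_0).
\end{aligned}
\end{equation}
Then $QK^*a_0=K^*Da_0=K^*f_a-N^*b=0$, so $K^*a_0=0$ by (G1). Hence $Pa=Pa_0=Da_0=f_a-Bb$, which is the first equation in \eqref{eq:sys}. The second holds because $B^*K=N$. This solution is linear in $f$ and supported in $J^\pm(\supp f)$. By Lemma \ref{lem:rec}, $L$ is Green hyperbolic and the solution is $G_L^\pm f$.

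\emph{The spaces.} Among compactly supported sections $(a,b)$ of ghost number zero, we have
\[
\Ker\gamma^*=\{(a,b):K^*a=0\},\quad \Ran\gamma^*=\{(0,b)\},\quad L\Ker\gamma=\{(Pa,B^*a)\}.
\]
By \eqref{eq:V}, $v\mapsto(v,0,0,0)$ induces a bijection $\cV_P\to\cV$.

\emph{The forms.} Let $u,v\in\Ker K^*|_{\Gc}$. For $f=(v,0,0,0)$, formula \eqref{eq:solve} gives $b=0$ and $a\in G_D^\pm v+\Ran K|_{\Gamma_\pm}$. Since $K^*u=0$, we get $(u|a)=(u|G_D^\pm v)$. Taking the difference for the two signs shows that $q$ corresponds to $q_P$, which in particular is well defined.
\end{proof}

\section{Examples and applications}\label{s:ex}

\subsection{Maxwell and Yang-Mills equations}
Fix a smooth solution of the Yang-Mills equation on a principal bundle over $M$. Let $V_0$, $V_1$ be the bundles of $0$- and $1$-forms with values in the complexified adjoint bundle. Let $P$ be the linearized Yang-Mills operator and $K=T$ the covariant differential of the background. Maxwell theory is the abelian case $P=\delta d$, $K=T=d$. These are standard instances of Hypothesis \ref{h:hs}, with $D$ and $Q=R$ normally hyperbolic; see \cite[Sect.~3]{HS}, where the verification is local and so applies to any principal bundle.

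The operator $L$ of \cite[Subsect.~2.7]{WZ} is \eqref{eq:L} with
\[
B=K,\qquad C=-\alpha\one\quad(\alpha\in\mathbb R),\qquad N=Q.
\]
So (C) for these fields is a special case of Thm.~\ref{thm:compare}.

\begin{remark}
For $\alpha=1$ one also recovers the comparison on a spacelike Cauchy surface made in \cite{WZ}. Let $\rho_D,\rho_Q$ take the value and the normal covariant derivative on $\Sigma$. For the wave operators $D$ and $Q$, the properties in Hypothesis \ref{h:cauchy} are well-posedness of the Cauchy problem and Green's formula \cite[Sect.~3.2]{BGP}. Now \eqref{eq:sys} becomes $b=K^*a-f_b$, $Da=f_a+Kf_b$, so
\[
G_Lf=(a,K^*a,G_Qf_{\bar c},G_Qf_c),\qquad a=G_D(f_a+Kf_b).
\]
Hence Hypothesis \ref{h:cauchy} holds for $L$ with
\[
\rho(a,b,c,\bar c)=(\rho_Da,\rho_Qc,\rho_Q\bar c),\qquad
G_{L\Sigma}=G_{D\Sigma}\oplus\begin{pmatrix}0&G_{Q\Sigma}\\ G_{Q\Sigma}&0\end{pmatrix}.
\]
The non-zero entries of $\gamma_\Sigma$ are $K_\Sigma:\rho_Qc\mapsto\rho_DKc$ and $K_\Sigma^\dagger:\rho_Da\mapsto\rho_QK^*a$, where $Qc=0$ and $Da=0$. They are differential operators, since these equations eliminate the higher normal derivatives. Thms.~\ref{thm:cauchy} and \ref{thm:compare} identify $(\cV_P,q_P)$ with $\Ker K_\Sigma^\dagger|_{\Gc}/\Ran K_\Sigma|_{\Gc}$, equipped with the form $\ii(\cdot|G_{D\Sigma}\,\cdot)$.
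\end{remark}

\subsection{Rarita-Schwinger equation}
Let $M$ be Ricci-flat and spin, of dimension $n\geq3$. Let $V_0$ be the spinor bundle and $V_1=V_0\otimes T^*M$, with the usual hermitian structures, for which the Dirac matrices $\gamma^\mu$ are anti-hermitian. (They always carry an index, unlike the BRST operator.) Then $\dirac=\gamma^\mu\nabla_\mu$ is formally self-adjoint. Set
\[
(P_{\rm RS}\psi)^\mu=\gamma^{[\mu}\gamma^\nu\gamma^{\lambda]}\nabla_\nu\psi_\lambda,\qquad
(F\psi)_\mu=\psi_\mu-\tfrac1{n-2}\gamma_\mu\gamma^\nu\psi_\nu,
\]
\[
(K\phi)_\mu=\nabla_\mu\phi-\tfrac12\gamma_\mu\dirac\phi,\qquad (T\phi)_\mu=-\gamma_\mu\phi.
\]
The bundle map $F$ is self-adjoint and invertible. The theory of \cite{HS} consists of $P_{\rm HS}=P_{\rm RS}F$, $K$ and $T$, with the modified hermitian structure $(F\cdot|\cdot)$ on $V_1$. It satisfies Hypothesis \ref{h:hs}, with $D$ and $Q$ Dirac operators and $R=-\frac12\nabla^\mu\nabla_\mu$. We call its phase space $(\cV_{\rm HS},q_{\rm HS})$.

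The pair $L,\gamma$ of \cite[Subsect.~4.3]{WZ} is \eqref{eq:L}, for the unmodified hermitian structure, with
\[
P=FP_{\rm HS},\qquad B=TK^*T,\qquad C=\tfrac\alpha2K^*T.
\]
From $\gamma^\mu\gamma_\mu=n$ we get $T^*K=-\frac{n-2}{2}\dirac=K^*T$. Thus $C=C^*$, and $N=(T^*K)^2$ is a non-zero multiple of a normally hyperbolic operator. It only remains to pass from one hermitian structure to the other.

\begin{proposition}
For every $\alpha\in\mathbb R$ this pair $L,\gamma$ satisfies Hypothesis \ref{h:brst}, and $v\mapsto(Fv,0,0,0)$ induces an isomorphism $(\cV_{\rm HS},q_{\rm HS})\to(\cV,q)$.
\end{proposition}

\begin{proof}
Let $\hat F=F\oplus\one\oplus\one\oplus\one$, and let $\sharp$ denote adjoints for the modified structures. Since $(F^{-1}B)^\sharp=B^*$, the operator $L'=\hat F^{-1}L$ is \eqref{eq:L} for the theory of \cite{HS} and the gauge fixing $(F^{-1}B,C)$, with the same $N$. By Thm.~\ref{thm:compare}, the pair $L',\gamma$ satisfies Hypothesis \ref{h:brst} for $(\hat F\cdot|\cdot)$, and $v\mapsto(v,0,0,0)$ identifies $(\cV_{\rm HS},q_{\rm HS})$ with its phase space $(\cV',q')$.

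Now $L=\hat FL'$ and $\gamma^*=\hat F\gamma^\sharp\hat F^{-1}$. Hence $\gamma^*L=L\gamma$, the operator $L=L^*$ has propagators $G^\pm_{L'}\hat F^{-1}$, and $\hat F$ induces a bijection $\cV'\to\cV$. It takes $q'$ to $q$, because $(\hat Fu|G_L\hat Fv)=(\hat Fu|G_{L'}v)$.
\end{proof}

\end{document}
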